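\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Triangulations with a consistent codifferential]
{Triangulations on which\\the combinatorial codifferential is consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodziuk and Patodi asked in 1976 whether the adjoint of the simplicial coboundary,
for the inner product given by Whitney forms, converges to the exterior
codifferential as the mesh size tends to zero. On an $n$-manifold this is known for
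$n$-forms, and for $1$-forms on piecewise uniform meshes. In the intermediate
degrees no consistent sequence of triangulations was known, and computations
indicated failure even on uniform meshes. We prove that every closed Riemannian
manifold has a sequence of smooth triangulations, with fullness bounded below, on
which the combinatorial codifferential is consistent in all degrees at once. They are
made from regular subdivisions by coiling the simplices inside very small balls. We
also prove that every shape regular sequence of rectilinear subdivisions is
inconsistent in each degree $2\le k\le n-1$, for an open dense set of metrics. In
degree $n-1\ge2$ such a sequence is consistent for at most one conformal class of
metrics, and for none if $n\ge9$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M$ be a closed smooth $n$-manifold with a Riemannian metric $g$. We write
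$\Lambda^k$ for the smooth $k$-forms, $\ip\cdot\cdot$ and $\|\cdot\|$ for the $L^2$
inner product and norm, $|\cdot|_m$ for the $C^m$ norm, and $d^*$ for the adjoint of
the exterior derivative $d$.

A \emph{smooth triangulation} $\T=(K,\phi)$ consists of a finite simplicial complex
$K$ in some Euclidean space and a homeomorphism $\phi:|K|\to M$ which embeds each
closed simplex smoothly. We identify simplices with their images, and use $\phi$ to
regard the barycentric coordinate $\lambda_p$ of a vertex $p$ as a function on $M$.
Let $C^k(\T)$ be the space of real $k$-cochains, $d^c$ the coboundary, and
$a_\sigma$ the cochain dual to an oriented simplex $\sigma$. The \emph{de~Rham map}
and the \emph{Whitney map} are
$$
(Ru)(\sigma)=\int_\sigma u,\qquad
Wa_{[p_0,\dots,p_k]}=k!\sum_{i=0}^k(-1)^i\lambda_{p_i}\,
d\lambda_{p_0}\wedge\dots\wedge\widehat{d\lambda_{p_i}}\wedge\dots\wedge d\lambda_{p_k}.
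$$
Both are cochain maps, and $RW$ is the identity. Hence $\pi=WR$ is a projection
onto the Whitney forms which commutes with $d$.

Dodziuk \cite{D} and Dodziuk and Patodi \cite{DP} gave the cochains the inner product
$\ip{Wa}{Wb}$. The \emph{combinatorial codifferential} $\delta^c$ is the adjoint of
$d^c$ for this inner product. It is shown in \cite{DP} that the eigenvalues of
$d^c\delta^c+\delta^cd^c$ converge under subdivision to those of the Hodge Laplacian,
provided the \emph{fullness} stays bounded below. The fullness is the least volume of
an $n$-simplex divided by the $n$th power of the mesh size; see also \cite{Wi}.

Dodziuk and Patodi also asked whether $\delta^c$ itself approximates $d^*$. For a
sequence of triangulations $\T_h$ with mesh size $h\to0$, let $\Lambda^k_h$ be the
space of Whitney $k$-forms and put $d_h^*=W_h\delta^cW_h^{-1}$. We call the sequence
\emph{consistent in degree $k$} if
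\begin{equation}\label{e:consist}
\lim_{h\to0}\|W_h\delta^cR_hu-d^*u\|=0\quad\text{for all }u\in\Lambda^k.
\end{equation}

The earlier work on \eqref{e:consist} concerns \emph{rectilinear} sequences. By this
we mean that $\T_h=(K_h,\phi)$, where $(K,\phi)$ is fixed and each $K_h$ is a
subdivision of $K$ into straight simplices of maximal diameter $h$. The $K_h$ need not
be nested. Smits \cite{Sm} proved consistency for $1$-forms on regularly subdivided
surfaces. Arnold, Falk, Guzm\'an, and Tsogtgerel \cite{AFGT}, working on polytopes and
using the superconvergence theory of \cite{BK}, proved it for $1$-forms on piecewise
uniform meshes in every dimension. They showed that it fails for $1$-forms on other
natural meshes, and observed that it always holds for $n$-forms. For $2$-forms in
three dimensions their computations indicated failure even on uniform meshes. To our
knowledge, no sequence of triangulations has been shown to be consistent in any degree
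$2\le k\le n-1$.

For $n\ge3$ we are thus left with three questions.
\begin{itemize}
\item Is any sequence of triangulations consistent in all degrees?
\item Can some subdivision procedure, chosen independently of the metric, produce
such a sequence?
\item Can rectilinear meshes adapted to the metric do so?
\end{itemize}
We show that the answer to the first question is yes on every closed Riemannian
manifold. For shape regular meshes the answer to the second is no, and so is the answer
to the third when $n\ge9$.

In Section~\ref{s:obstruction} we reduce consistency on rectilinear meshes to a
condition on the stars of simplices, and find an obstruction proportional to
$(k-1)(n-k)$. It follows that every shape regular rectilinear sequence is inconsistent
in all the intermediate degrees, for an open dense set of metrics
(Theorem~\ref{t:generic}). In Section~\ref{s:corrector} we show that the consistency
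error can be removed by changing the de~Rham map by a chain homotopy. In
Section~\ref{s:curved} we prove that the changed map is, up to an arbitrarily small
error, the de~Rham map of another smooth triangulation with almost the same Whitney
forms. This gives the main result, Theorem~\ref{t:main}: there are smooth
triangulations, with fullness bounded below, for which
$$
\|W_h\delta^cR_hu-d^*u\|\le Ch^{1/2}|u|_3,\qquad u\in\Lambda^k,\quad 1\le k\le n.
$$
The definitions of $R$, $W$, and $\delta^c$ are those given above. The triangulations
depend on $g$, and their simplices are strongly curved inside very small balls.
Finally, Section~\ref{s:high} treats rectilinear meshes in degree $n-1$. There at most
one conformal class of metrics can be consistent, and none if $n\ge9$
(Theorem~\ref{t:high}). We do not settle the third question for $3\le n\le8$.

\section{An obstruction to consistency on rectilinear meshes}\label{s:obstruction}

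In this section $\{\T_h\}$ is rectilinear and \emph{shape regular}: the diameter of
each $n$-simplex of $K_h$ is at most a fixed multiple of its inradius. Each
$n$-simplex of $K$ provides a \emph{flat chart}, in which the simplices of $\T_h$ are
straight. The letters $C$ and $c$ in estimates denote positive constants independent
of $h$.

For a square integrable $k$-form $e$, set
$$
A_h(e)=\sup_{0\ne v\in\Lambda_h^{k-1}}\frac{\ip e{dv}}{\|v\|}.
$$
If $u\in\Lambda^k$ and $w\in\Lambda^k_h$, then $A_h(w-u)$ is the norm of the
orthogonal projection of $d_h^*w-d^*u$ onto $\Lambda_h^{k-1}$. Therefore
\begin{equation}\label{e:AFGT}
A_h(w-u)\le\|d_h^*w-d^*u\|\le A_h(w-u)+\dist(d^*u,\Lambda_h^{k-1}).
\end{equation}
For $w=\pi_hu$ this is \cite[Lemma~3.3]{AFGT}. We use the first inequality to obtain
an exact local condition.

\begin{defn}
Let $S$ be a finite complex of straight simplices in $\R^n$, let $\sigma$ be a
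$(k-1)$-simplex whose relative interior lies in the interior of $|S|$, and let $G$ be a
constant metric. We say that $\sigma$ is \emph{balanced for $G$} if
\begin{equation}\label{e:balanced}
\int_{|S|}\ip{\pi u-u}{dWa_\sigma}_G\,dx=0
\end{equation}
for every $k$-form $u$ with affine coefficients. Here $\ip\cdot\cdot_G$ is the
pointwise inner product and $dx$ is Lebesgue measure.
\end{defn}

For fixed $\sigma$ and $u$, the integral in \eqref{e:balanced} is a homogeneous
polynomial of degree $k$ in the entries of $G^{-1}$.

\begin{lem}\label{l:blowup}
Suppose that $\{\T_h\}$ is consistent in degree $k$ for each of the metrics
$g_1,\dots,g_r$, and let $x$ be an interior point of a flat chart. Then there are a
finite complex $S$ in $\R^n$ and an $n$-simplex $T\in S$, contained in the interior of
$|S|$, such that every $(k-1)$-simplex meeting $T$ is balanced for each of
$g_1(x),\dots,g_r(x)$.
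\end{lem}

\begin{proof}
Fix a ball $B$ about $x$ with closure inside the chart. Choose $u_l\in\Lambda^k$ which
agree on $B$ with a basis of the $k$-forms with linear coefficients. For a
$(k-1)$-simplex $\sigma$ whose star lies in $B$, put
$$
b_\sigma=\sum_{i,l}\frac{\ip{\pi_hu_l-u_l}{dW_ha_\sigma}^2_{L^2(g_i)}}{\|W_ha_\sigma\|^2},
$$
with the Euclidean $L^2$ norm in the denominator. An $n$-simplex has a fixed number of
faces, so $\|\sum t_\sigma W_ha_\sigma\|^2\le C\sum t_\sigma^2\|W_ha_\sigma\|^2$ for
all real $t_\sigma$. By duality, $\sum b_\sigma$ is at most a constant times the sum of
the numbers $A_h(\pi_hu_l-u_l)^2$ computed in the metrics $g_i$. By \eqref{e:AFGT} it
tends to zero.

For an $n$-simplex $T$ near $x$, let $b(T)$ be the sum of $b_\sigma$ over the $\sigma$
that meet $T$. By shape regularity each $\sigma$ meets boundedly many $T$, so
$\sum_Tb(T)\to0$. The total volume of the $T$ in any fixed ball about $x$ is bounded
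below as $h\to0$. Hence there are $n$-simplices $T_h\in\T_h$ which converge to $x$
and satisfy $b(T_h)/(\diam T_h)^n\to0$.

Translate and dilate the chart so that $T_h$ has diameter $1$ and a vertex at the
origin. Let $S_h$ be the complex generated by the $n$-simplices meeting $T_h$. Since
$\pi_h$ reproduces constant forms, $b(T_h)/(\diam T_h)^n$ equals the quantity
$b(T_h)$ computed on $S_h$, with the same linear forms and with metrics that converge
uniformly to the constants $g_i(x)$.

By shape regularity, $S_h$ has boundedly many simplices, all of diameter comparable to
$1$, and the barycentric coordinates of its vertices are uniformly Lipschitz. Along a
subsequence, $S_h$ therefore has a fixed combinatorial type and converges to a complex
$S$ of that type, which covers a neighborhood of the limit $T$ of $T_h$. The integrals
in \eqref{e:balanced} depend continuously on the vertices and the metric, so they
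vanish in the limit.
\end{proof}

\begin{lem}\label{l:obstruction}
If a $(k-1)$-simplex is balanced for every constant metric, then $(k-1)(n-k)=0$.
\end{lem}

\begin{proof}
Put $m=n-k+1$ and choose affine coordinates $(z,y)\in\R^{k-1}\times\R^m$ in which the
simplex $\sigma$ lies in $\{y=0\}$. Write
$dz=dz_1\wedge\dots\wedge dz_{k-1}$ and
$\partial_z=\partial_{z_1}\wedge\dots\wedge\partial_{z_{k-1}}$. Being polynomial,
\eqref{e:balanced} holds for every symmetric matrix $G^{-1}$. We take
$G^{-1}=\sum_i\partial_{z_i}\otimes\partial_{z_i}+\eta\otimes\eta$ with $\eta\in\R^m$.
Then $\ip\alpha\beta_G=\alpha(\xi)\beta(\xi)$, where $\xi=\partial_z\wedge\eta$.

Let $T$ be an $n$-simplex containing $\sigma$. Let $w$ run over its $m$ vertices
outside $\sigma$, and let $y_w$ be their $y$-components. On $T$ the $\lambda_w$ are the
linear functions of $y$ dual to the basis $\{y_w\}$. Put
$\mu=\sum_{p\in\sigma}\lambda_p=1-\sum_w\lambda_w$. If $p_0,\dots,p_{k-1}$ are the
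vertices of $\sigma$, then
$dWa_\sigma=k!\,d\mu\wedge d\lambda_{p_1}\wedge\dots\wedge d\lambda_{p_{k-1}}$. So
$dWa_\sigma(\xi)$ is $\partial_\eta\mu$ times a nonzero constant that depends only on
$\sigma$.

Take $u=dz\wedge dq$, where $q(y)$ is a quadratic form, so that
$u(\xi)=\partial_\eta q$. Since $u$ is closed, $\pi u$ is constant on $T$. It has the
same integral as $u$ over the face spanned by $\sigma$ and $w$, whose barycenter has
$y=y_w/(k+1)$. Hence $\pi u(\partial_z\wedge y_w)=2q(y_w)/(k+1)$, that is,
$$
\pi u(\xi)=\frac2{k+1}\,\partial_\eta Q,\qquad Q=\sum_wq(y_w)\lambda_w .
$$

The simplices containing $\sigma$ project to a triangulated neighborhood $P$ of the
origin in $\R^m$. The functions $\mu$ and $Q$ are continuous and piecewise linear on
$P$, and $\mu=0$ on $\partial P$. The fiber of the star over $y$ is a copy of $\sigma$
scaled by $\mu(y)$, so integration over the fibers gives the weight $\mu^{k-1}$. With
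$F=\mu^k$, condition \eqref{e:balanced} becomes
$$
\int_P\partial_\eta F\,\partial_\eta Q\,dy
=\frac{k+1}2\int_P\partial_\eta F\,\partial_\eta q\,dy=-(k+1)\,q(\eta)\int_PF\,dy .
$$
Let $Q^{ab}$ correspond to $q=y_ay_b$. Since $F$ vanishes on $\partial P$, the integral
$\int_P\partial_cF\,\partial_dQ^{ab}$ is symmetric in $c$ and $d$. By polarization it
equals $-\frac{k+1}2(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\int_PF$. In
particular,
\begin{equation}\label{e:trace}
\sum_{a,b}\int_P\partial_aF\,\partial_bQ^{ab}=-\frac{(k+1)m(m+1)}2\int_PF .
\end{equation}

The left side can also be computed directly. On each simplex,
$\sum_b\partial_bQ^{ab}$ is the $a$th component of $\sum_wy_w$, and $d\mu(y_w)=-1$. So
the left side is $-mk\int_P\mu^{k-1}$. Since $\int_P\mu^j=j!\,m!\vol(P)/(j+m)!$, this
equals $-m(k+m)\int_PF$. Comparison with \eqref{e:trace} gives
$(k+1)(m+1)=2(k+m)$, which is $(k-1)(m-1)=0$.
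\end{proof}

\begin{thm}\label{t:generic}
Let $\{\T_h\}$ be a shape regular rectilinear sequence, let $2\le k\le n-1$, and let
$x$ be an interior point of a flat chart. There is a nonzero homogeneous polynomial
$P_x$ of degree $k$ on the symmetric matrices such that $P_x(g(x)^{-1})=0$ whenever
$\{\T_h\}$ is consistent in degree $k$ for the metric $g$. Consequently, for a
$C^0$-open and $C^\infty$-dense set of metrics, $\{\T_h\}$ is inconsistent in every
degree $2\le k\le n-1$.
\end{thm}

\begin{proof}
Suppose there is no such polynomial. Homogeneous polynomials of degree $k$ form a
finite-dimensional space. So there are finitely many consistent metrics
$g_1,\dots,g_r$ such that only the zero polynomial vanishes at all the $g_i(x)^{-1}$.
Lemma~\ref{l:blowup} gives a simplex which is balanced for each $g_i(x)$, and hence for
every constant metric. This contradicts Lemma~\ref{l:obstruction}. The last assertion
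holds because the zero set of a nonzero polynomial is closed and nowhere dense.
\end{proof}

\begin{remark}
The proof uses only forms supported near $x$, so it applies unchanged to polytopes.
Given any shape regular sequence of triangulations of a polytope in Euclidean space, its
image under almost every linear map is inconsistent in all the intermediate degrees.
\end{remark}

\section{Consistency for a corrected de Rham map}\label{s:corrector}

From now until the end of Section~\ref{s:curved} the metric is fixed, and $\{\T_h\}$ is
rectilinear, shape regular, and \emph{quasiuniform}: every $n$-simplex has diameter at
least $ch$. Scaling in a flat chart gives the following standard estimates on each
$n$-simplex $T$, for $u\in\Lambda^k$ and $v\in\Lambda^k_h$:
\begin{gather}
\sup_T|\pi_hu|\le C\sup_T|u|,\qquad \sup_T|\pi_hu-u|\le Ch|u|_1,\label{e:interp}\\
\|v\|^2_{L^2(T)}\asymp h^{n-2k}\sum_{\tau\subset T}(R_hv)(\tau)^2,\qquad
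\|dv\|_{L^2(T)}\le Ch^{-1}\|v\|_{L^2(T)}.\label{e:inverse}
\end{gather}
The last of these implies
\begin{equation}\label{e:crude}
A_h(e)\le Ch^{-1}\|e\|.
\end{equation}

Our main example is the sequence of \emph{edgewise subdivisions} \cite{EG}. Order the
vertices of $K$, use the order to identify each $n$-simplex with
$\{N\ge x_1\ge\dots\ge x_n\ge0\}$, and cut along the hyperplanes $x_i\in\Z$ and
$x_i-x_j\in\Z$. In each flat chart the result is part of a triangulation of $\R^n$
which is invariant under translation by its lattice of vertices, and $h\asymp1/N$.

We first treat the two degrees that need no correction. For Euclidean polytopes,
consistency in these cases is proved in \cite{AFGT}. We include a short proof that
allows a variable metric.

\begin{lem}\label{l:extreme}
If $u\in\Lambda^n$, then $A_h(\pi_hu-u)\le Ch|u|_1$. If $u\in\Lambda^1$ and the $\T_h$
are the edgewise subdivisions, then $A_h(\pi_hu-u)\le Ch^{1/2}|u|_2$.
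\end{lem}

\begin{proof}
Let $e=\pi_hu-u$. In degree $n$, the form $dv$ is constant on each $T$ in the flat
chart, and $\int_Te=0$. The integral of $\ip e{dv}_g$ over $T$ would therefore vanish
for a constant metric. Since $g$ varies by $O(h)$ on $T$, we get
$|\ip e{dv}|\le Ch\|e\|\|dv\|\le Ch|u|_1\|v\|$.

In degree $1$, put $\ell_p=\ip e{d\lambda_p}$. Then $|\ell_p|\le Ch^n|u|_1$ for every
vertex $p$. Suppose that $p$ is interior to a flat chart. Replace $g$ by $g(p)$, and $u$
by its first order Taylor polynomial at $p$. By \eqref{e:interp} this changes $\ell_p$
by at most $Ch^{n+1}|u|_2$. After the replacement $e$ is periodic with respect to the
vertex lattice, because $\pi_h$ reproduces constant forms. So $\ell_p$ becomes the
integral over one period cell of the product of $e$ with $\sum_qd\lambda_q=0$. Thus
$|\ell_p|\le Ch^{n+1}|u|_2$ for all but $O(h^{1-n})$ of the $O(h^{-n})$ vertices. By
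\eqref{e:inverse}, $A_h(e)^2\le Ch^{-n}\sum_p\ell_p^2\le Ch|u|_2^2$.
\end{proof}

In the other degrees we alter $R_h$. Let $x_\sigma$ denote the barycenter of $\sigma$.

\begin{defn}
An \emph{admissible homotopy} is a family of linear maps
$H:\Lambda^k\to C^{k-1}(\T_h)$ such that $H=0$ unless $2\le k\le n-1$, and
$(Hu)(\sigma)$ depends only on the $1$-jet of $u$ at $x_\sigma$.
\end{defn}

\begin{thm}\label{t:corrector}
There are admissible homotopies $H_h$ such that
$\tilde R_h=R_h+d^cH_h+H_hd$ satisfies, for $u\in\Lambda^k$,
\begin{align}
\|W_h\tilde R_hu-u\|&\le Ch|u|_2,&&0\le k\le n,\label{e:c1}\\
\|W_h\delta^c\tilde R_hu-d^*u\|&\le Ch^{1/2}|u|_2,&&2\le k\le n,\label{e:c2}\\
\|W_h\delta^c\tilde R_hu-W_h\delta^cR_hu\|&\le Ch^{1/2}|u|_2,&&k=1.\label{e:c3}
\end{align}
For the edgewise subdivisions, \eqref{e:c2} also holds for $k=1$.
\end{thm}

The proof uses correctors regularized by a zeroth order term, a device from
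homogenization theory \cite{PV}.

\begin{proof}
For a function $f$ and a Whitney form $v$, define a discrete product by
$$
f\bullet v=\sum_\sigma f(x_\sigma)\,(R_hv)(\sigma)\,W_ha_\sigma .
$$
By \eqref{e:inverse}, the Whitney form $f\bullet v-f(x_T)v$ has norm at most
$Ch|f|_1\|v\|_{L^2(T)}$ on $T$. Using \eqref{e:inverse} again, we obtain
\begin{equation}\label{e:product}
\|f\bullet v\|\le C|f|_0\|v\|,\qquad \|d(f\bullet v)-f\,dv\|\le C|f|_1\|v\|.
\end{equation}

Let $2\le k\le n-1$. Choose finitely many $u_i\in\Lambda^k$ whose $1$-jets span the
$1$-jets of $k$-forms at every point of $M$. A surjection of vector bundles splits. So
there are first order linear differential operators $u\mapsto f_i=f_i(u)\in\Lambda^0$
such that, for every $x$, the forms $u$ and $\sum_if_i(x)u_i$ have the same $1$-jet at
$x$. Put $e_i=\pi_hu_i-u_i$. On $T$ we have $|u-\sum f_i(x_T)u_i|\le Ch^2|u|_2$ and
$|f_i-f_i(x_T)|\le Ch|u|_2$. By \eqref{e:interp}, $|e_i|\le Ch$ and
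\begin{equation}\label{e:expand}
\Big\|\pi_hu-u-\sum_if_ie_i\Big\|\le Ch^2|u|_2 .
\end{equation}

Define $\chi_i\in\Lambda_h^{k-1}$ by the positive definite problem
\begin{equation}\label{e:cell}
\ip{e_i+d\chi_i}{dv}+h^{-1}\ip{\chi_i}v=0,\qquad v\in\Lambda_h^{k-1}.
\end{equation}
Taking $v=\chi_i$ gives $\|d\chi_i\|^2+h^{-1}\|\chi_i\|^2\le\|e_i\|\|d\chi_i\|$. Hence
$\|d\chi_i\|\le Ch$ and $\|\chi_i\|\le Ch^{3/2}$. Now define $H_h$ by
$$
W_hH_hu=\sum_if_i(u)\bullet\chi_i ,
$$
and let $H_h=0$ in the remaining degrees. This homotopy is admissible, and in every
degree
\begin{equation}\label{e:small}
\|W_hH_hu\|\le Ch^{3/2}|u|_1 .
\end{equation}

Still assuming $2\le k\le n-1$, put $r_i=e_i+d\chi_i$, so that $\|r_i\|\le Ch$. By
\eqref{e:product}, \eqref{e:expand}, and \eqref{e:small} applied to $du$,
$$
W_h\tilde R_hu-u=\sum_if_ir_i+\rho,\qquad \|\rho\|\le Ch^{3/2}|u|_2 .
$$
This proves \eqref{e:c1} in these degrees. By \eqref{e:crude},
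$A_h(\rho)\le Ch^{1/2}|u|_2$. For $v\in\Lambda_h^{k-1}$, equation \eqref{e:cell} gives
$$
\ip{f_ir_i}{dv}=\ip{r_i}{f_i\,dv-d(f_i\bullet v)}-h^{-1}\ip{\chi_i}{f_i\bullet v}.
$$
By \eqref{e:product}, the right side is at most $C(h+h^{1/2})|u|_2\|v\|$. Therefore
$A_h(W_h\tilde R_hu-u)\le Ch^{1/2}|u|_2$. Since
$\dist(d^*u,\Lambda_h^{k-1})\le Ch|u|_2$ by \eqref{e:interp}, the estimate
\eqref{e:c2} follows from \eqref{e:AFGT}.

In degrees $0$ and $n$ we have $\tilde R_h=R_h$, and the assertions follow from
\eqref{e:interp}, Lemma~\ref{l:extreme}, and \eqref{e:AFGT}. In degree $1$ we have
$W_h\tilde R_hu=\pi_hu+w$ with $w=W_hH_hdu$. Here $\|w\|\le Ch^{3/2}|u|_2$ and
$\|d_h^*w\|=A_h(w)\le Ch^{1/2}|u|_2$, which gives \eqref{e:c1} and \eqref{e:c3}. The
final assertion follows from \eqref{e:c3}, Lemma~\ref{l:extreme}, and \eqref{e:AFGT}.
\end{proof}

\section{Consistency in all degrees on curved meshes}\label{s:curved}

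We now realize $\tilde R_h$ geometrically. To see the idea, take $n=3$ and suppose that
an edge is made to run many times around a very small loop. The integral of a $1$-form
$u$ over the edge changes by approximately $du(\xi)$, where the bivector $\xi$ is the
total area enclosed. The integral of a $2$-form $u$ over each adjacent triangle changes
by approximately $\pm u(\xi)$. Together these changes form a chain homotopy. The effect
of small loops on line integrals is familiar from the approximation of stochastic
integrals \cite{Su}. We need to produce it in every dimension by a diffeomorphism of
$M$, and then to keep it from disturbing the Whitney forms.

Until Theorem~\ref{t:main} we assume $n\ge3$, fix $h$, and drop it from the notation.
We write $|a|$ for the largest absolute value of a cochain $a$ on a simplex. For each
simplex $\sigma$ with $1\le\dim\sigma\le n-2$, let $B_\sigma$ be an open coordinate ball
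about $x_\sigma$. We take these balls disjoint, and so small that every simplex meeting
$B_\sigma$ contains $\sigma$.

A \emph{loop at $\sigma$} is a smooth embedding $\gamma:\R/\Z\to B_\sigma$ with two
properties. It meets $\sigma$ exactly at $\gamma(0)$, and wherever it meets a closed
$(n-1)$-simplex it is not tangent to that simplex. Such a loop meets the
$(n-1)$-skeleton in finitely many points.

\begin{lem}\label{l:coil}
Let $\gamma$ be a loop at a $j$-simplex $\sigma$, where $1\le j\le n-2$. Let
$\xi_0,\dots,\xi_j$ be linearly independent vectors at $y=\gamma(1/2)$ with
$\xi_0=\gamma'(1/2)$, and let $b\in\R$. Put $Hu=b\,u_y(\xi_0,\dots,\xi_j)\,a_\sigma$ for
$u\in\Lambda^{j+1}$, and $H=0$ in other degrees. Then for every $\eps>0$ there is a
diffeomorphism $\Theta$ of $M$, supported in any prescribed neighborhood of $\gamma$,
such that
$$
|R\Theta^*u-Ru-(d^cH+Hd)u|\le\eps|u|_2
$$
for all smooth forms $u$ of all degrees.
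\end{lem}

\begin{proof}
\emph{Choice of coordinates.} Since $B_\sigma$ is orientable, a tube about $\gamma$ has
coordinates $(s,z)$, with $s\in\R/\Z$ and $z$ near $0$ in $\R^{n-1}$, in which
$\gamma(s)=(s,0)$. Let $\zeta_1,\dots,\zeta_j\in\R^{n-1}$ be the $z$-components of an
oriented basis of the tangent space of $\sigma$ at $\gamma(0)$. They are linearly
independent because $\gamma$ is not tangent to $\sigma$. Put
$$
J(u)=\int_0^1u_{(s,0)}(\partial_s,\zeta_1,\dots,\zeta_j)\,ds,\qquad u\in\Lambda^{j+1}.
$$

We may substitute $L(s)z$ for $z$, where $L$ is any smooth loop in $GL^+(n-1)$ with
$L(0)=I$. This does not change the $\zeta_i$. The group is connected, and it acts
transitively on $j$-frames because $j\le n-2$. So we can arrange that the integrand at
$s=1/2$ is $u_y(\xi_0,\dots,\xi_j)$. A further substitution of $f(s)z$ for $z$, with
$f>0$ and $f(0)=1$, multiplies the integrand by $f(s)^j$. Since $j\ge1$, we can make
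$f^j/\int f^j$ approximate the unit mass at $s=1/2$. Thus, for any $\eps'>0$, there are
coordinates and a number $b'$ with
\begin{equation}\label{e:J}
|b'J(u)-b\,u_y(\xi_0,\dots,\xi_j)|\le\eps'|u|_1 .
\end{equation}
We fix these coordinates. The constants in the rest of the proof may depend on them.

\emph{The diffeomorphism.} Let $\eta\ge0$ be smooth and supported in the unit ball of
$\R^{n-1}$, with $\int_{\R^j}\eta(\sum t_i\zeta_i)\,dt=1$. For small $\rho>0$ put
$$
\theta(z)=b'\rho^{-j}\eta(z/\rho),\qquad \Theta(s,z)=(s+\theta(z),z).
$$
This is a diffeomorphism supported in the tube $U_\rho=\{|z|\le\rho\}$. The tube
contains no vertex, and its volume is $O(\rho^{n-1})$. Let $\tau$ be an $m$-simplex with
$m\le n-1$. Then $z$ restricts to an immersion of $\tau$ near each of the finitely many
points of $\tau\cap\gamma$. Hence
\begin{equation}\label{e:tube}
\vol_m(\tau\cap U_\rho)\le C\rho^m .
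\end{equation}

Write a form $u$ on the tube as $ds\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not
contain $ds$. Set
$$
\bar u=\int_0^1\alpha\,ds,\qquad \psi=\int_0^s(\alpha-\bar u)\,ds,\qquad
\omega=\beta-d_z\psi .
$$
Then $\psi$ is periodic in $s$ and $u=ds\wedge\bar u+d\psi+\omega$. The form $\bar u$
depends only on $z$, so
\begin{equation}\label{e:pullback}
\Theta^*u-u=d\theta\wedge\bar u+d(\Theta^*\psi-\psi)+(\Theta^*\omega-\omega).
\end{equation}
The forms $\psi$ and $\omega$ do not contain $ds$, so $\Theta^*$ merely translates their
coefficients. Thus $\Theta^*\psi-\psi$ and $\Theta^*\omega-\omega$ are supported in
$U_\rho$ and bounded by $C|u|_1$, uniformly in $\rho$. By Stokes's theorem and the
volume bounds above, the last two terms of \eqref{e:pullback} have integral
$O(\rho)|u|_1$ over every simplex.

For the first term put $Eu=\theta\bar u$, extended by zero. Since
$\overline{du}=-d\bar u$, we have $d\theta\wedge\bar u=dEu+Edu$. Therefore
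\begin{equation}\label{e:homotopy}
|R\Theta^*u-Ru-(d^cRE+REd)u|\le C\rho|u|_1 .
\end{equation}

\emph{The homotopy.} It remains to compare $RE$ with $H$. The integral
$(REu)(\tau)=\int_\tau\theta\bar u$ vanishes unless $\tau$ contains $\sigma$. If
$j<\dim\tau\le n-1$, it is $O(\rho)|u|_0$ by \eqref{e:tube}. For $\tau=\sigma$,
parametrize $\sigma$ near $\gamma(0)$ by $t\in\R^j$ so that
$z=\sum t_i\zeta_i+O(|t|^2)$. Rescaling $t$ by $\rho$ gives
$$
(REu)(\sigma)=b'\,\bar u_0(\zeta_1,\dots,\zeta_j)+O(\rho)|u|_1=b'J(u)+O(\rho)|u|_1 .
$$
With \eqref{e:J}, this shows that $|REu-Hu|\le(\eps'+C\rho)|u|_1$ in all degrees. Insert
this in \eqref{e:homotopy}, for $u$ and for $du$, and choose first $\eps'$ and then
$\rho$ small.
\end{proof}

The diffeomorphism $\Theta$ has very large derivatives, which would ruin the Whitney
forms. We prevent this by reparametrizing the simplices so that the barycentric
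coordinates are almost constant where $\Theta$ acts. A reparametrization has no effect
on the de~Rham map.

\begin{thm}\label{t:flex}
Let $H$ be an admissible homotopy on $\T_h=(K_h,\phi)$ and let $\eps>0$. There is a
smooth triangulation $\T'=(K_h,\phi')$ with the following properties.
\begin{enumerate}
\item $\phi'=\phi$ outside disjoint neighborhoods, of diameter less than $\eps$, of the
barycenters of the simplices of dimensions $1,\dots,n-2$. Each neighborhood has the same
image under $\phi'$ as under $\phi$.
\item $|d\lambda_p'|\le Ch^{-1}$, with $C$ independent of $h$, $H$, and $\eps$.
\item $\|W'a-Wa\|\le\eps|a|$ for all cochains $a$.
\item $|R'u-(R+d^cH+Hd)u|\le\eps|u|_3$ for all smooth forms $u$.
\end{enumerate}
\end{thm}

\begin{proof}
For $1\le\dim\sigma\le n-2$ let $N_\sigma(r)=\{x\in|K_h|:|x-x_\sigma|<r\}$. Take
$r<\eps/4$ so small that the sets $N_\sigma(2r)$ are disjoint and meet only simplices
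containing $\sigma$. Choose the balls $B_\sigma$ inside $\phi(N_\sigma(r))$.

Replace derivatives at $x_\sigma$ by difference quotients in $B_\sigma$. This
approximates $u\mapsto(Hu)(\sigma)$, uniformly for $|u|_2\le1$, by a finite sum of
functionals $b\,u_y(\xi_0,\dots,\xi_j)$ with $y\in B_\sigma$ and linearly independent
$\xi_i$. Moving the points slightly, we may assume that they are distinct and lie off the
$(n-1)$-skeleton.

For each term choose a loop at $\sigma$ with $\gamma(1/2)=y$ and $\gamma'(1/2)=\xi_0$.
To do so, prescribe short arcs at $s=0$ and $s=1/2$, using a different point of $\sigma$
for each term, and put the rest of the curve in general position. Since $n\ge3$ and
$\dim\sigma\le n-2$, the loops are then embedded, pairwise disjoint, and miss $\sigma$
for $s\ne0$. Lemma~\ref{l:coil} provides diffeomorphisms $\Theta_i$ with disjoint
supports in $\bigcup B_\sigma$. Their composition $\Theta$ satisfies
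$\Theta^*u-u=\sum_i(\Theta_i^*u-u)$. Taking all the approximations fine enough, we get
\begin{equation}\label{e:Theta}
|R\Theta^*u-(R+d^cH+Hd)u|\le\eps|u|_3 .
\end{equation}

Fix a smooth nondecreasing function $\varphi$ with $\varphi=0$ on $[0,1]$ and
$\varphi=1$ on $[3/2,\infty)$. For $0<\kappa<1$ define $\Psi:|K_h|\to|K_h|$ by
$$
\Psi(x)=x_\sigma+\big[\kappa+(1-\kappa)\varphi(|x-x_\sigma|/r)\big](x-x_\sigma),
\qquad x\in N_\sigma(2r),
$$
and as the identity elsewhere. Within $N_\sigma(2r)$ each simplex is a cone with apex
$x_\sigma$. So $\Psi$ maps each closed simplex diffeomorphically onto itself, preserving
orientation. Its derivative is bounded by an absolute constant, and is $\kappa$ times
the identity on $N_\sigma(r)$.

Put $\phi'=\Theta\circ\phi\circ\Psi^{-1}$. This is a smooth triangulation satisfying
(1). Its de~Rham map is $R\Theta^*$, so (4) is \eqref{e:Theta}. Its barycentric
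coordinates are
$$
\lambda_p'=\lambda_p\circ(\phi\circ\Psi\circ\phi^{-1})\circ\Theta^{-1}.
$$
Outside the balls $B_\sigma$ the map $\Theta$ is the identity, and
$|d\lambda'_p|\le Ch^{-1}$. Each ball is preserved by $\Theta$, and on it
$|d\lambda'_p|\le C\kappa h^{-1}\sup|D\Theta^{-1}|$. We choose $\kappa$, after $\Theta$,
so that $\kappa\sup|D\Theta^{-1}|\le1$. This gives (2).

By (2), the forms $W'a_\tau$ are bounded independently of $r$. They agree with
$Wa_\tau$ outside a set whose volume tends to zero with $r$. So (3) holds if $r$ was
taken small enough at the start.
\end{proof}

We can now answer the first question of the introduction.

\begin{thm}\label{t:main}
Every closed Riemannian $n$-manifold has a sequence of smooth triangulations $\T_h'$,
with $h\to0$, whose $n$-simplices and barycentric coordinates satisfy
\begin{equation}\label{e:full}
\diam T\le Ch,\qquad \vol T\ge ch^n,\qquad |d\lambda'_p|\le Ch^{-1},
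\end{equation}
and such that, for all $u\in\Lambda^k$,
\begin{align}
\|W'_hR'_hu-u\|&\le Ch|u|_3,&&0\le k\le n,\label{e:m1}\\
\|W'_h\delta^cR'_hu-d^*u\|&\le Ch^{1/2}|u|_3,&&1\le k\le n.\label{e:m2}
\end{align}
Here $\delta^c$ is the combinatorial codifferential of $\T'_h$.

More generally, any shape regular, quasiuniform, rectilinear sequence can be modified in
arbitrarily small neighborhoods of its barycenters so that \eqref{e:full} and
\eqref{e:m1} hold, \eqref{e:m2} holds for $k\ge2$, and the consistency error for $k=1$
changes by at most $Ch^{1/2}|u|_3$.
\end{thm}

\begin{proof}
Let $\{\T_h\}$ be a sequence as in the second assertion, and let $H_h$ be given by
Theorem~\ref{t:corrector}. If $n\le2$, then $H_h=0$ and we take $\T'_h=\T_h$. Otherwise
fix $h$, apply Theorem~\ref{t:flex} to $H_h$, and let $\eps\to0$.

By (1), the vertices are unchanged, and the diameters and volumes of the $n$-simplices
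converge to their original values. By (3), the inner products on the finite-dimensional
spaces of cochains converge to those of $\T_h$, and hence so do the adjoints of $d^c$.
With (4), it follows that
$$
W'R'u\to W_h\tilde R_hu,\qquad W'\delta^cR'u\to W_h\delta^c\tilde R_hu
$$
in $L^2$, uniformly for $|u|_3\le1$. Choose $\eps=\eps(h)$ so small that \eqref{e:full}
holds and both differences are at most $h|u|_3$. The second assertion now follows from
\eqref{e:c1}--\eqref{e:c3}.

For the first assertion, start from the edgewise subdivisions of any smooth
triangulation of $M$. For these \eqref{e:c2} holds in degree $1$ as well.
\end{proof}

\begin{remark}
The combinatorial Laplacian depends on $W$ but not on $R$. By (3), its eigenvalues for
$\T_h'$ can be made as close as we please to those for $\T_h$. So the new triangulations
retain the spectral convergence of \cite{DP}. On the other hand, we obtain no useful
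bound on the derivatives of $\phi'$ or on the lengths of the edges, and the $\T_h'$ are
not subdivisions of one another.
\end{remark}

\section{Inconsistency for $(n-1)$-forms in high dimensions}\label{s:high}

Theorem~\ref{t:generic} leaves room for rectilinear meshes that are consistent for an
exceptional metric. We now examine this possibility for $k=n-1$ and $n\ge3$.

Fix a constant metric on $\R^n$ and identify $(n-1)$-forms with vector fields. On each
$n$-simplex, $\pi X$ is then the Whitney field with the same fluxes as $X$ through the
facets. It is constant if $X$ is divergence free.

Let $\sigma$ be an interior $(n-2)$-simplex with a vertex at the origin, and let $V$ be
its linear span. Let $w_1,\dots,w_m$ be the vertices of its link in cyclic order. We
call $m$ the \emph{valence} of $\sigma$. Let $T_i$ be the simplex spanned by $\sigma$,
$w_i$, and $w_{i+1}$, and put $s_i=w_{i+1}-w_i$. The field $dWa_\sigma$ is constant on
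$T_i$. It has unit flux through the two facets containing $\sigma$ and is tangent to the
others. Up to a common sign, it therefore equals $s_i/(n\vol T_i)$. Thus $\sigma$ is
balanced if and only if
\begin{equation}\label{e:cycle}
\sum_is_i\cdot\operatorname{mean}_{T_i}(\pi X-X)=0\quad\text{for every linear field }X.
\end{equation}

The projections $y_i$ of the $w_i$ to the plane $V^\perp$ form a polygon of area $A>0$
which winds once around the origin. We orient the plane so that it winds
counterclockwise. For a linear function $\ell$ vanishing on $V$, put
$$
\nu_\ell=\sum_i\ell(w_i+w_{i+1})\,s_i=\sum_i\ell(w_i)\,(w_{i+1}-w_{i-1}).
$$
If $\ell'$ is another such function, the area formula for polygons gives
$\ell'(\nu_\ell)=2A\det(\ell,\ell')$. So $\ell\mapsto\nu_\ell$ is injective. Its range is
a plane $N_\sigma$, which does not depend on the metric.

\begin{lem}\label{l:ridge}
Suppose that $\sigma$ is balanced. Then:
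\begin{enumerate}
\item $N_\sigma=V^\perp$.
\item The valence of $\sigma$ is at least $4$.
\item If the valence is $4$, then $w_1-w_3$ and $w_2-w_4$ are orthogonal to $V$, and no
hyperplane contains $\sigma$ together with two opposite vertices of its link.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be an edge vector of $\sigma$, let $\ell$ vanish on $V$, and take
$X(x)=\ell(x)t$. The vector $t$ is tangent to all the facets of $T_i$ except the two
opposite the ends of the edge. On those two facets $\ell$ has mean
$\ell(w_i+w_{i+1})/n$. Hence
\begin{equation}\label{e:shear}
\pi X|_{T_i}=\frac{\ell(w_i+w_{i+1})}n\,t,\qquad
\operatorname{mean}_{T_i}X=\frac{\ell(w_i+w_{i+1})}{n+1}\,t .
\end{equation}
Now \eqref{e:cycle} gives $t\cdot\nu_\ell=0$, which proves (1).

If $m\le4$, the vectors $w_{i+1}-w_{i-1}$ span a space of dimension at most $2$ which
contains $N_\sigma$. By (1) they all lie in $V^\perp$. This proves the first part of (3).

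Suppose that $m=4$ and that a nonzero $\ell$ vanishes on $V$, $w_1$, and $w_3$. Take
$X(x)=\ell(x)t$ with $t=w_3-w_1$. Each $T_i$ has one facet in $\ker\ell$, to which $t$ is
tangent. On its other facets $\ell$ has mean $\ell(w_i+w_{i+1})/n$. So \eqref{e:shear}
holds again, and $t\cdot\nu_\ell=0$. But $\nu_\ell=\ell(w_2-w_4)\,t$ and $\nu_\ell\ne0$.
This contradiction completes the proof of (3).

Finally, suppose that $m=3$. We have seen that the $s_i$ then lie in $V^\perp$, so
$s_i=y_{i+1}-y_i$. Let $J$ be the rotation of $V^\perp$ through $\pi/2$. Take the
divergence free field $X(x)=Jy$, where $y$ is the projection of $x$. Then
\begin{equation}\label{e:exact}
\sum_is_i\cdot\operatorname{mean}_{T_i}X
=\frac1{n+1}\sum_i(y_{i+1}-y_i)\cdot J(y_i+y_{i+1})=\frac{4A}{n+1}.
\end{equation}
The fluxes through the facets containing $\sigma$ give $\pi X\cdot Jy_l=|y_l|^2/n$ on
$T_i$, for $l=i,i+1$. So the projection of $\pi X$ to $V^\perp$ is $J\nabla Q/n$, where
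$Q$ is the piecewise linear function with $Q(0)=0$ and $Q(y_l)=|y_l|^2$.

Write $0=\sum\beta_ly_l$ with $\beta_l>0$ and $\sum\beta_l=1$, and let $\mu$ be the hat
function of the origin. Then $Q+(\sum\beta_l|y_l|^2)\mu$ is affine. The triangle
$0,y_i,y_{i+1}$ has area $\beta_{i+2}A$, and on it $J\nabla\mu=-s_i/(2\beta_{i+2}A)$.
Using $\sum s_i=0$ and the Cauchy--Schwarz inequality, we find
$$
n\sum_is_i\cdot\pi X|_{T_i}
=\sum_l\beta_l|y_l|^2\ \sum_i\frac{|s_i|^2}{2\beta_{i+2}A}
\ge\frac1{2A}\Big(\sum_i|y_{i+2}||s_i|\Big)^2\ge8A .
$$
The last step holds because $\sum_i\det(s_i,y_{i+2})=4A$. Together with \eqref{e:exact},
this contradicts \eqref{e:cycle} and proves (2).
\end{proof}

In high dimensions simplices of small valence cannot be avoided. This principle
underlies the nonexistence of acute triangulations in dimensions five and higher; see
\cite{KPP}. The form we need is a case of Nikulin's inequality \cite{Ni}. Since that
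inequality is usually stated for polytopes, we recall the proof for spheres.

\begin{lem}\label{l:nikulin}
Every triangulated $8$-sphere has a $5$-simplex whose link has at most seven vertices.
\end{lem}

\begin{proof}
Let $f_j$ be the number of $j$-simplices, and define $h_0,\dots,h_9$ by
$f_{j-1}=\sum_i\binom{9-i}{9-j}h_i$, with $f_{-1}=h_0=1$. The Dehn--Sommerville relations
\cite{Kl} state that $h_i=h_{9-i}$, and Stanley \cite{St} proved that $h_i\ge0$. Hence
$$
8f_5-7f_6=420h_0+252h_1+126h_2+42h_3>0 .
$$
The average number of vertices in the link of a $5$-simplex is $7f_6/f_5$, which is
therefore less than $8$.
\end{proof}

\begin{thm}\label{t:high}
Let $n\ge3$, and let $\{\T_h\}$ be a shape regular rectilinear sequence. Any two metrics
for which it is consistent in degree $n-1$ are conformal. If $n\ge9$, there is no such
metric.
\end{thm}

\begin{proof}
Suppose that the sequence is consistent in degree $n-1$ for $g$ and $g'$. Apply
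Lemma~\ref{l:blowup} at an interior point $x$ of a flat chart, and define an endomorphism
$L$ by $g'_x(a,b)=g_x(La,b)$. By Lemma~\ref{l:ridge}(1), the direction space $V$ of each
$(n-2)$-face of $T$ has the same orthogonal complement for $g_x$ and $g'_x$. So $LV=V$.
Each edge direction of $T$ is an intersection of such spaces, and is therefore an
eigenvector of $L$. The three edges of a triangle must have the same eigenvalue, so $L$
is a multiple of the identity. The points $x$ are dense in $M$, and the first assertion
follows.

Now let $n\ge9$, and suppose that the sequence is consistent in degree $n-1$ for some
metric. Take $S$ and $T$ from Lemma~\ref{l:blowup}. The link of an $(n-9)$-face of $T$ is
a triangulated $8$-sphere. By Lemma~\ref{l:nikulin}, this face lies in an
$(n-3)$-simplex $\tau$ whose link $\Sigma$ is a $2$-sphere with at most seven vertices.

For each vertex $w$ of $\Sigma$, the simplex $\sigma_w$ spanned by $\tau$ and $w$ meets
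$T$, so it is balanced. Its valence is the degree of $w$ in $\Sigma$. By
Lemma~\ref{l:ridge}(2), all these degrees are at least $4$. The only triangulated
$2$-spheres with at most seven vertices and no vertex of degree $3$ are the bipyramids
over a quadrilateral and over a pentagon \cite{BF}.

Let $a$ and $b$ be the poles of the bipyramid $\Sigma$. For each equatorial vertex $w$,
the simplex $\sigma_w$ has valence $4$, and $a$ and $b$ are opposite in its link. By
Lemma~\ref{l:ridge}(3), $a-b$ is orthogonal to $\sigma_w$. So the hyperplane through
$\tau$ orthogonal to $a-b$ contains the whole equator. It thus contains $\sigma_w$ and
the two equatorial neighbors of $w$, which are opposite in the link of $\sigma_w$. This
contradicts Lemma~\ref{l:ridge}(3).
\end{proof}

On a closed Riemannian manifold of dimension $n\ge9$, then, consistency in all degrees is
attained by smooth triangulations with fullness bounded below, and by no shape regular
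rectilinear sequence.

\end{document}
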